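\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,url}

\def\Spec{{\rm Spec}}
\def\Frac{{\rm Frac}}
\def\Res{{\rm Res}}
\def\red{{\rm red}}
\def\div{{\rm div}}
\def\bfA{{\bf A}}
\def\bfF{{\bf F}}
\def\bfG{{\bf G}}
\def\bfP{{\bf P}}
\def\bfZ{{\bf Z}}
\def\gtp{{\mathfrak p}}
\def\calO{{\mathcal O}}
\def\ol{\overline}
\def\tilG{{\widetilde G}}
\def\tilH{{\widetilde H}}
\def\tilX{{\widetilde X}}
\def\tilY{{\widetilde Y}}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title{Homogeneous spaces over Pr\"ufer bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group algebraic spaces, homogeneous spaces, Pr\"ufer rings, quasi-projectivity.}

\begin{abstract}
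We prove that over a Pr\"ufer base every separated group algebraic space $G$ locally of finite presentation is a scheme, and so is its quotient by any flat closed subgroup $H$ locally of finite presentation. This extends Anantharaman's theorem beyond noetherian bases of dimension one. If $G$ is flat of finite type, we show that $G/H$ is quasi-projective provided that $G$ is smooth, or its generic fiber is connected, or the base is henselian. Without these hypotheses quasi-projectivity can fail, already over a discrete valuation ring. As an application, a finitely presented quotient $G/H$ over any integral qcqs base becomes a scheme after blowing up the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group scheme of finite presentation over a scheme $S$, and let $H$ be a flat closed subgroup of finite presentation. The quotient $G/H$ is an algebraic space by a theorem of Artin, and over a field it is a quasi-projective scheme. The questions whether $G/H$ is a scheme in general, and whether it carries an ample sheaf, go back to Raynaud \cite{Ray}; see also the introduction of \cite{BR}. In this paper we answer them for Pr\"ufer bases, which include the spectra of Dedekind rings and of valuation rings of any rank.

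The first question has a positive answer when $S$ is noetherian of dimension at most one. This is Anantharaman's theorem \cite[Th\'eor\`emes 4.B and 4.C]{Ana}, which also asserts that separated group algebraic spaces locally of finite type over such an $S$ are schemes. Both statements fail over the affine plane in characteristic $2$, see \cite[Ch.~X]{Ray}. We show in Theorem~\ref{schemeth} that both hold over Pr\"ufer schemes of arbitrary dimension, and over a wider class of bases that contains Anantharaman's. It follows that over an integral base any failure of representability disappears after a blow up (Corollary~\ref{blowcor}).

On the second question, Raynaud proved that over a normal base a homogeneous scheme under a smooth group with connected fibers is locally quasi-projective, and that connectedness can be dropped over a Dedekind base, see \cite[Ch.~V and VIII]{Ray} and \cite[\S6.4]{BLR}. Guo \cite{Guo} extended Raynaud's theory of divisors and ample sheaves to coherent bases, including Pr\"ufer ones. This method needs Weil divisors to be Cartier, whereas a flat group with a non-reduced fiber need not be normal. For such groups we know of positive results only in special cases, such as proper groups over a discrete valuation ring \cite[Remark~4.3.6]{Rom12}.

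For a flat group $G$ of finite type over a Pr\"ufer domain, we prove in Theorem~\ref{linth} that a $G$-linearized invertible sheaf on $G/H$ is ample as soon as it is ample on the generic fiber. Theorem~\ref{qpth} asserts that $G/H$ is quasi-projective if $G$ is smooth, if the generic fiber of $G$ is connected, or if the base is henselian. As far as we know, the non-smooth cases are new in this generality even over a discrete valuation ring. Some hypothesis is necessary: in \S\ref{examsec} we construct a proper quotient $G/H$ over a discrete valuation ring that is not projective.

The proofs use a smooth group $\tilG$ that is finite over $G$. Over a discrete valuation ring this device is due to Raynaud, see \cite[Appendice~II]{Ana} and Conrad's appendix to \cite{PY}. The kernel of $\tilG\to G$ is usually not flat, so one cannot push an ample sheaf down by a norm. We replace the norm by a product over a finite family of sections of $\tilG$. The family is not a subgroup, but in every fiber it is stable under the kernel, and this suffices.

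\subsection{The structure of the paper}
Section~\ref{prelimsec} collects facts on Pr\"ufer bases and on divisors over them. In Section~\ref{smoothsec} we treat smooth groups. The argument there follows Raynaud's pattern, but does not assume that the space is a scheme. In Section~\ref{smoothensec} we construct $\tilG$ and descend ample sheaves along it. The main results and the counterexample are in Section~\ref{mainsec}.

\section{Preliminaries}\label{prelimsec}

\subsection{Groups and quotients}

\subsubsection{Conventions}\label{convsec}
All algebraic spaces are quasi-separated. An {\em $S$-group} is a separated group algebraic space locally of finite presentation over $S$. A {\em flat subgroup} $H\subseteq G$ is a closed subgroup that is flat and locally of finite presentation over $S$. The fppf quotient $G/H$ is then a separated algebraic space locally of finite presentation \cite[Tag 06PH]{stacks}. It is flat, smooth, or of finite presentation whenever $G$ is.

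A space over a ring is {\em quasi-projective} if it is a scheme of finite type with an ample invertible sheaf. By Zariski's main theorem \cite[Tag 082J]{stacks}, if $X$ is separated of finite type and $\psi\colon X\to\bfP^n$ is quasi-finite, then $X$ is a scheme and $\psi^*\calO(1)$ is ample.

\subsubsection{Affine neighborhoods}
An algebraic space is {\em AF} if every finite set of its points lies in an affine open subscheme. In particular, such a space is a scheme.

\begin{lem}\label{aflem}
Let $X$ be a quasi-compact separated algebraic space, and let $X'\to X$ be integral and surjective. If $X'$ is a scheme with an ample invertible sheaf, then $X$ is AF.
\end{lem}
\begin{proof}
Write $X'$ as a limit of finite and finitely presented $X$-spaces, and $X$ as a limit of separated spaces of finite type over $\bfZ$ with affine transition maps \cite{Rydh}. Being a scheme with an ample sheaf descends to a finite level in such limits. Hence there is an affine morphism $X\to X_0$, where $X_0$ is separated of finite type over $\bfZ$ and receives a finite surjection from a quasi-projective scheme. The AF property descends along finite surjections of separated excellent algebraic spaces \cite[Corollary~48]{Kol}. Thus $X_0$ is AF, and so is $X$.
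\end{proof}

\subsection{Pr\"ufer bases}

\subsubsection{Flat closures}
A domain is {\em Pr\"ufer} if its local rings are valuation rings, and a scheme is Pr\"ufer if it is locally the spectrum of such a domain. Throughout the paper $R$ is a Pr\"ufer domain and $K=\Frac(R)$. For $s\in\Spec(R)$ we write $R_s$ for the local ring and $k(s)$ for its residue field.

Torsion-free $R$-modules are flat, and flat $R$-algebras of finite type are finitely presented \cite[I, Corollaire~3.4.7]{RG}. So the schematic closure of a closed subspace of a generic fiber is the unique flat closed subspace that extends it. Closures commute with products and flat base changes. In particular, the closure of a subgroup is a subgroup, and in a flat group the closure of a normal subgroup is normal.

\subsubsection{Absolutely integrally closed rings}\label{aicsec}
We say that $R$ is {\em a.i.c.} if $K$ is algebraically closed. In this case each $R_s$ is henselian and each $k(s)$ is algebraically closed. For any $R$, the quotients $R/\gtp$ by primes are Pr\"ufer, and the integral closure $\ol R$ of $R$ in an algebraic closure of $K$ is an a.i.c.\ Pr\"ufer domain. It is a filtered union of finite locally free $R$-algebras. If $R$ is a henselian valuation ring, then $\ol R$ is a valuation ring.

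An a.i.c.\ valuation ring $R$ is the filtered union of the rings $R\cap K_0$, where $K_0\subseteq K$ is algebraically closed of finite transcendence degree. These are a.i.c.\ valuation rings of finite rank, and $R$ is faithfully flat over them. When we {\em reduce to finite rank}, we mean that the finitely presented data at hand are descended to such a ring. We will also use that if a finitely presented space is a scheme, or an invertible sheaf on it is ample, over a local ring of the base, then the same holds over a neighborhood.

\subsubsection{Reduced fibers}\label{rftsec}
Assume that $R$ is a.i.c., and let $Z$ be a flat $R$-space locally of finite type with reduced generic fiber. We need two facts:

(i) {\em The integral closure of $Z$ in $Z_K$ is finite over $Z$ and has geometrically reduced fibers over $R$.}

(ii) {\em If $Z$ has geometrically reduced fibers, then it is integrally closed in $Z_K$.}

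Both are \'etale-local on $Z$. They are the reduced fiber theorem of \cite{BLR4} and the accompanying uniqueness statement, in the form of \cite[\S3.5, Theorem~3.5.5]{Tem}. That theorem allows an alteration of the base, but $\Spec(R)$ has no non-trivial ones: $K$ is algebraically closed, and Pr\"ufer schemes have no non-trivial modifications \cite[\S4.1]{TT}.

\subsection{Divisors on smooth spaces}
The facts in this subsection are known, see \cite{Guo} for a general theory. We include the short proofs.

\subsubsection{Contents}\label{contsec}
Let $Z$ be a smooth $R$-space, and let $C$ be a connected component of a fiber $Z_s$. Choose a point $\xi$ of an \'etale chart above the generic point of $C$. The ring $\calO_\xi$ is essentially \'etale over a Gauss extension of $R_s$. Hence it is a valuation ring \cite[Lemma~2.2.6]{TT}, with the same value group $K^\times/R_s^\times$ as $R_s$. In particular, $\Spec(\calO_\xi)\to\Spec(R_s)$ is bijective, and the generalizations of $\xi$ are generic points of fibers.

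Let $L$ be an invertible sheaf on $Z$, and let $\sigma$ be a section of $L$ over $Z_K$ that is non-zero on every component. The value of $\sigma$ at $\xi$ is called its {\em content} along $C$. We denote it by $c_C(\sigma)$ and write it additively.

\begin{lem}\label{contlem}
Let $Z$ be a smooth $R$-space of finite type, and let $L$ and $\sigma$ be as above.

(i) The section $\sigma$ extends to a neighborhood of a point $z\in C$ if and only if $c_C(\sigma)\ge0$.

(ii) If all contents of $\sigma$ vanish, then $\sigma$ extends to $Z$, and its zero locus is the closure of $\div(\sigma)$.

(iii) The closure $\ol D$ of an effective divisor $D$ on $Z_K$ is a relative effective Cartier divisor.
\end{lem}
\begin{proof}
(i) On an \'etale chart write $\sigma=b/\pi$ with $b\in\calO_z$ and $0\neq\pi\in R_s$. The ring $\calO_\xi$ is obtained from $\calO_z$ by inverting the elements with non-zero image in the domain $\calO_z\otimes k(s)$. They are non-zero divisors on $\calO_z/\pi\calO_z$ by \cite[$\rm IV_3$, 11.3.7]{ega}. So $b\in\pi\calO_\xi$ if and only if $b\in\pi\calO_z$.

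(ii) The extension exists by (i) and is a non-zero divisor on each fiber. Hence its zero locus is flat.

(iii) The module $\calO_{\ol D}$ is finitely presented and $R$-flat, so it is a perfect complex on the smooth space $Z$. Its determinant \cite{KM} has a canonical trivialization $\sigma$ away from $\ol D$, and on $Z_K$ this is the canonical section of $\calO(D)$. By \S\ref{contsec}, $\ol D$ contains no generic point of a fiber. Thus all contents of $\sigma$ vanish, and (ii) applies.
\end{proof}

Note that if $\sigma$ is nowhere zero on $Z_K$, then (i) applies to both $\sigma$ and $\sigma^{-1}$. So, near any point of $Z$, $\sigma$ is a generator of $L$ multiplied by an element of $K^\times$.

\section{Actions of smooth groups}\label{smoothsec}

\subsection{Translations}

\subsubsection{The setting}
In this section $R$ is a.i.c., and $G$ is a smooth $R$-group of finite type with connected fibers. It acts on a smooth separated $R$-space $X$ of finite type, and each $G_s$ is transitive on every connected component of $X_s$. The fibers of $G$ and $X$ are schemes, by the theory over a field.

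\begin{lem}\label{denselem}
Assume that $R$ is a valuation ring. For any non-empty open subset $W$ of a fiber $G_s$ there is $g\in G(R)$ with $g(s)\in W$.
\end{lem}
\begin{proof}
The closure of $G_s\setminus W$ in $G$ consists of the specializations of its points. By \S\ref{contsec}, it misses the generic point of the closed fiber. Choose a rational point of the closed fiber outside this closure, and lift it by Hensel's lemma.
\end{proof}

\begin{lem}\label{squarelem}
Assume that $R$ is a valuation ring and $X_K$ is connected. Any invertible sheaf on $X$ has a positive power $L$ such that $g^*L\otimes(g^{-1})^*L\cong L^2$ for all $g\in G(R)$.
\end{lem}
\begin{proof}
Let $\alpha,\beta\colon G\times X\to X$ send $(g,x)$ to $gx$ and $g^{-1}x$, and set
$$M=\alpha^*L\otimes\beta^*L\otimes{\rm pr}_2^*L^{-2}.$$
By the theorem of the square over $K$ \cite[\S6.3, Theorem~1]{BLR}, we can choose the power $L$ so that $M_K$ is the pullback of an invertible sheaf on $G_K$. That sheaf extends to an invertible sheaf $M_0$ on $G$ by Lemma~\ref{contlem}(iii). Thus $M\otimes{\rm pr}_1^*M_0^{-1}$ has a trivialization $\sigma$ over $K$. It is also trivial on $\{1\}\times X$. Dividing $\sigma$ by a unit of $X_K$, we may assume that its restriction to $\{1\}\times X_K$ extends to a generator on $\{1\}\times X$.

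Near a point of $\{1\}\times X$, the section $\sigma$ is a generator multiplied by an element of $K^\times$. By our normalization this element is a unit at that point. Every component of a fiber of $G\times X$ meets $\{1\}\times X$, so all contents of $\sigma$ vanish. Hence $M\cong{\rm pr}_1^*M_0$, and it remains to restrict to $\{g\}\times X$.
\end{proof}

\subsection{Ample divisors}

\begin{prop}\label{smoothprop}
The space $X$ is quasi-projective. More precisely, there is an effective divisor $D_0$ on $X_K$ such that $\calO(\ol D)$ is ample for every divisor $D\ge D_0$.
\end{prop}
\begin{proof}
Assume first that $R$ is a valuation ring. We will prove that (a) for any effective $D$, some power of $\calO(\ol D)$ is globally generated, and (b) for some effective $D_0$, the sheaf $\calO(\ol D_0)$ is ample. The closures of the components of $X_K$ are disjoint, since $X$ is normal, and they are $G$-stable. So we may assume that $X_K$ is connected, of dimension $d$ and with function field $F$.

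(a) Let $L$ be a power of $\calO(\ol D)$ as in Lemma~\ref{squarelem}, with its canonical section $\tau$. For a closed point $x$ of a fiber $X_s$, the conditions $gx\notin\ol D$ and $g^{-1}x\notin\ol D$ define a non-empty open subset of $G_s$. By Lemma~\ref{denselem}, some section $g^*\tau\cdot(g^{-1})^*\tau$ of $L^2$ does not vanish at $x$.

(b) Reduce to finite rank. The fibers of $X$ then have finitely many components $C$ altogether. Each gives a valuation ring $\calO_C=\calO_\xi\cap F$, whose residue field has transcendence degree $d$ over the corresponding $k(s)$. Let $\calO_1,\dots,\calO_r$ be the distinct minimal ones among these rings. As in \cite[\S5.1]{TT}, we work with the semi-local Pr\"ufer ring $\bigcap_i\calO_i$, which surjects onto the product of the residue fields of the $\calO_i$ by \cite[Ch.~VI, \S7.1]{Bou}. Choose $f_1,\dots,f_d$ in it whose residues form a transcendence basis of each of these fields. Then each $\calO_i$ induces a Gauss valuation on $K(f_1,\dots,f_d)$, and hence so does each of its coarsenings. Therefore the $f_j$ are regular at the generic point of every $C$, and their restrictions to $C$ are algebraically independent.

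Let $D_0$ be the sum of the polar divisors of the $f_j$ on $X_K$. Let $L$ and $\tau$ be as in (a) for $D=D_0$, and set $f_0=1$. By Lemma~\ref{contlem}(i), the $\tau f_j$ are global sections of $L$. The quasi-finite locus $U$ of
$$(f_1,\dots,f_d)\colon X\setminus\ol D_0\to\bfA^d_R$$
is open and dense in every fiber. As in (a), the open sets $U_g=g^{-1}U\setminus g\ol D_0$ with $g\in G(R)$ cover $X$, so finitely many of them do. For these $g$, the sections $g^*(\tau f_j)\cdot(g^{-1})^*\tau$ generate $L^2$ and define a morphism to a projective space. It is quasi-finite on each $U_g$, because the functions $g^*f_j$ are ratios of its coordinates. Thus $L^2$ is ample by \S\ref{convsec}.

Now let $R$ be arbitrary. By (b) and quasi-compactness, there are effective divisors $D_1,\dots,D_n$ on $X_K$ such that over each $R_s$ one of the $\ol D_i$ is ample. Set $D_0=\sum_i D_i$. Taking closures of effective divisors is additive by Lemma~\ref{contlem}(iii). So by (a), for $D\ge D_0$ the divisor $\ol D$ is ample over every $R_s$, and hence over $R$.
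\end{proof}

\section{Smoothening and descent}\label{smoothensec}
In this section $R$ is a.i.c., $G$ is a flat $R$-group, $H$ is a flat subgroup, and $X=G/H$. From \S\ref{balsec} on, $G$ is of finite type.

\subsection{The smooth cover}

\subsubsection{The construction}
Let $G_\red$ be the closure of the smooth subgroup $(G_K)_\red$, and let $\tilG$ be the integral closure of $G_\red$ in its generic fiber. By \S\ref{rftsec}(i), $\rho\colon\tilG\to G$ is finite and surjective, and the fibers of $\tilG$ are geometrically reduced. By \S\ref{rftsec}(ii), the powers of $\tilG$ are integrally closed in their generic fibers. So the group structure lifts to $\tilG$, which is therefore a smooth $R$-group.

The kernel $N$ of $\rho$ is finite and finitely presented over $R$. Let $H'\subseteq\tilG$ be the closure of $H_K\cap\tilG_K$, and set $\tilX=\tilG/H'$. We obtain a morphism $f\colon\tilX\to X$, which is an isomorphism if $G$ is smooth. By \S\ref{rftsec}(ii), the construction commutes with extensions of a.i.c.\ Pr\"ufer domains.

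The identity components of the fibers form an open subgroup $\tilG^0\subseteq\tilG$ of finite type, cf.\ \cite[\S2.2]{Rom11}. Proposition~\ref{smoothprop} applies to its action on any quasi-compact $\tilG^0$-stable open subspace of $\tilX$.

\begin{lem}\label{coverlem}
The morphism $f$ is finite and surjective, and its fibers on geometric points are the orbits of $N$.
\end{lem}
\begin{proof}
The finite morphism $H'\to H$ is surjective on the generic fibers. Since $H$ is flat, it is surjective. Suppose that geometric points $g_1,g_2$ of $\tilG$ have the same image in $X$. Then $\rho(g_1)=\rho(g_2h)$ for a point $h$ of $H'$, so $g_1\in Ng_2h$. This describes the fibers, and surjectivity is clear.

The surjectivity of $H'\to H$ also shows that $\tilG\to G\times_X\tilX$ is surjective. As $\tilG$ is finite over $G$, the base change of $f$ to $G$ is universally closed. Hence $f$ is proper with finite fibers.
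\end{proof}

\subsection{Balanced families}\label{balsec}

\subsubsection{The definition}
Families are allowed to have repetitions. A finite family $A$ of elements of $\tilG(R)$ is {\em balanced} if it contains $1$ and, for all $s\in\Spec(R)$ and $\nu\in N(k(s))$, the family $(a(s)\nu)_{a\in A}$ is a permutation of $(a(s))_{a\in A}$. We construct such families by the following lemma.

\begin{lem}\label{familylem}
Let $\Lambda_1\supseteq\dots\supseteq\Lambda_n$ be groups, and let $\Lambda'_i\subseteq\Lambda_i$ be normal subgroups of finite index. There is a finite family $A$ in $\Lambda_1$, containing $1$, such that for all $i$ and $g\in\Lambda_i$ the family $(ag\Lambda'_i)_{a\in A}$ is a permutation of $(a\Lambda'_i)_{a\in A}$.
\end{lem}
\begin{proof}
Choose sets of representatives $T_i$ for $\Lambda_i/\Lambda'_i$ that contain $1$. Let $A$ be the family of products $t_1\cdots t_n$ with $t_i\in T_i$. If $t_i$ varies and the other factors are fixed, then both $t_i\cdots t_n$ and $t_i\cdots t_ng$ run once through $\Lambda_i/\Lambda'_i$.
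\end{proof}

\begin{lem}\label{ballem}
Balanced families exist Zariski-locally on $\Spec(R)$.
\end{lem}
\begin{proof}
For a given family $A$, the points $\nu$ of $N$ that violate the condition form a quasi-compact open subset. So a balanced family over $R_s$ extends to one over a neighborhood of $s$. We may thus assume that $R$ is a valuation ring, and reduce to finite rank.

Let $s_1,\dots,s_n$ be the points of $\Spec(R)$, ordered from the closed point to the generic one. Set
$$\Lambda_i=\{a\in\tilG(R)\mid a(s_i)\in N(k(s_i))\},\qquad\Lambda'_i=\{a\in\tilG(R)\mid a(s_i)=1\}.$$
The groups $\Lambda_i$ decrease because $N$ is closed. Let $\gtp_i$ be the prime of $s_i$. A point of $N(k(s_i))$ extends to $N(R/\gtp_i)$ since $N$ is finite. It then lifts to $\tilG(R)$, since $\tilG$ is smooth and $R$ is strictly henselian. Hence $\Lambda_i/\Lambda'_i=N(k(s_i))$, and Lemma~\ref{familylem} gives a balanced family.
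\end{proof}

\subsection{Descent of ample sheaves}
In this subsection $R$ is an a.i.c.\ valuation ring, and $p$ is the characteristic exponent of its residue field.

\subsubsection{Invariant sections}
Let $L$ be an invertible sheaf on a quasi-compact open subspace of $X$. A section of $f^*L$ is {\em invariant} if, for every geometric point $x$, it has the same value in the fiber of $L$ at $x$ at all points above $x$. The next lemma is a standard property of universal homeomorphisms; compare \cite{Wit}.

\begin{lem}\label{powerlem}
(i) If $t$ is an invariant section of $f^*L$, then $t^q$ is the pullback of a section of $L^q$ for some power $q$ of $p$.

(ii) If two sections of $L$ have the same pullback, then their $q$-th powers agree for some power $q$ of $p$.
\end{lem}
\begin{proof}
If $p=1$, then $G$ is smooth and $f$ is an isomorphism. Let $p>1$. If $K$ has characteristic zero, then $f$ is an isomorphism over $R[1/p]$ for the same reason, and $\calO_X\to f_*\calO_\tilX$ is injective. If $K$ has characteristic $p$, the kernel of this map consists of nilpotents. This proves (ii).

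By (ii) and quasi-compactness, it suffices to prove (i) on an affine \'etale chart $\Spec(B)$ where $L$ is trivial. Let $B'$ be the $B$-subalgebra generated by $t$ in the ring of functions on the preimage of the chart. That preimage surjects onto $\Spec(B')$. So, by invariance, the finite morphism $\Spec(B')\to\Spec(B)$ is bijective on geometric points, and it is a universal homeomorphism. Applying \cite[Tag 0CNF]{stacks} modulo $p$, we get $t^{q}=b+pb'$ with $b\in B$ and $b'\in B'$. In characteristic $p$ we are done. In characteristic zero $p^nB'\subseteq B$ for some $n$, and $t^{qp^n}\equiv b^{p^n}$ modulo $p^nB'$.
\end{proof}

\begin{prop}\label{normprop}
Let $A$ be a balanced family.

(i) Let $M$ be an ample sheaf on $\tilX$ with a section $\sigma$. Then $X$ has an ample sheaf with a section whose pullback is a positive power of the pair $(\bigotimes_{a\in A}a^*M,\ \prod_{a\in A}a^*\sigma)$. In particular, $X$ is quasi-projective.

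(ii) If $L$ is a $G$-linearized invertible sheaf on $X$ and $f^*L$ is ample, then $L$ is ample.
\end{prop}
\begin{proof}
(i) After replacing $(M,\sigma)$ by a power, choose sections $\sigma_0=\sigma,\sigma_1,\dots,\sigma_m$ that define an immersion $\phi\colon\tilX\to\bfP^m_R$. Let $\psi_0,\dots,\psi_l$ be the coefficients of the form
$$\prod_{a\in A}\big(a^*\sigma_0\cdot T_0+\dots+a^*\sigma_m\cdot T_m\big),$$
with $\psi_0=\prod_a a^*\sigma$. They generate $\bigotimes_aa^*M$ and define a morphism $\psi\colon\tilX\to\bfP^l_R$. It is the composition of the immersion $x\mapsto(\phi(ax))_{a\in A}$ and the finite morphism that multiplies linear forms. Hence $\psi$ is quasi-finite.

Since $A$ is balanced, replacing a geometric point $x$ by $\nu x$ with $\nu\in N$ only permutes the points $ax$. So $\psi$ is constant on the geometric fibers of $f$, by Lemma~\ref{coverlem}. The locus $\psi_i\ne0$ is therefore the preimage of a quasi-compact open subspace $X_i\subseteq X$, and the functions $\psi_j/\psi_i$ on it are invariant. By Lemma~\ref{powerlem}, for a suitable $q$ their $q$-th powers descend to functions $u_{ij}$ on $X_i$ with $u_{ii}=1$ and $u_{ij}u_{jk}=u_{ik}$. These define a morphism $\psi'\colon X\to\bfP^l_R$ with $\psi'\circ f=[\psi_0^q:\dots:\psi_l^q]$. It is quasi-finite because $f$ is surjective. The sheaf $\psi'^*\calO(1)$ with its zeroth coordinate is as required. An ample $M$ exists by Proposition~\ref{smoothprop}.

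(ii) Carry out the same construction with $M$ a power of $f^*L$. The linearization identifies each $a^*M$ with $M$, so the $\psi_j$ are sections of a power of $f^*L$. Let $x$ lie over $s$, and suppose that $a'(s)=a(s)\nu$. Then $a$ and $a'$ have the same image in $G_s$, so the value of $a^*\sigma_i$ at $\nu x$ equals the value of $a'^*\sigma_i$ at $x$. Hence the $\psi_j$ are invariant. Their $q$-th powers descend to sections of a power of $L$, which define a quasi-finite morphism to $\bfP^l_R$.
\end{proof}

\section{Quotients over Pr\"ufer bases}\label{mainsec}

\subsection{Formulations of main results}
Recall that groups are separated and locally of finite presentation, and that $R$ is an arbitrary Pr\"ufer domain.

\subsubsection{Representability}
In the first theorem $G$ need not be flat or quasi-compact. A locally noetherian scheme of dimension at most one satisfies its hypothesis by the Krull--Akizuki theorem.

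\begin{theor}\label{schemeth}
Let $S$ be a scheme that admits an integral surjective morphism with finite fibers from a Pr\"ufer scheme. Let $G$ be an $S$-group with a flat subgroup $H$. Then $G/H$ is a scheme, and it is AF if $S$ is affine. In particular, $G$ is a scheme.
\end{theor}

\subsubsection{Ample sheaves}
In the next two theorems $G$ is a flat $R$-group of finite type, $H$ is a flat subgroup, and $X=G/H$.

\begin{theor}\label{linth}
A $G$-linearized invertible sheaf on $X$ is ample if and only if it is ample on $X_K$. In particular, $X$ is quasi-affine if and only if $X_K$ is.
\end{theor}

\begin{theor}\label{qpth}
The scheme $X$ is quasi-projective over $R$ in each of the following cases:
\begin{enumerate}
\item $G$ is smooth;
\item $R$ is a henselian valuation ring;
\item $G_K$ is connected.
\end{enumerate}
\end{theor}

\subsubsection{Arbitrary bases}
Before proving the theorems, we record what they give over a general base.

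\begin{cor}\label{blowcor}
Let $S$ be an integral qcqs scheme, and let $G$ be an $S$-group of finite presentation with a flat subgroup $H$. There is a blow up $S'\to S$ along a non-zero ideal of finite type such that $(G/H)\times_SS'$ is a scheme. If $G$ is smooth, or flat with connected generic fiber, one can also achieve that this scheme is quasi-projective Zariski-locally on $S'$.
\end{cor}
\begin{proof}
A valuation ring of the function field of $S$, with a center on $S$, is the filtered union of the local rings of its centers on the blow ups. Over this ring the assertion holds by Theorems~\ref{schemeth} and \ref{qpth}. Hence it holds over a neighborhood of the center on some blow up. The Riemann--Zariski space of $S$ is quasi-compact, so finitely many such neighborhoods cover it. Let $S'$ dominate the corresponding blow ups. Every point of $S'$ is the center of a valuation, so the preimages of these neighborhoods cover $S'$.
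\end{proof}

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{schemeth}}
We may assume that $S$ is affine. Let $\Sigma$ be a finite subset of $X=G/H$, and let $U$ be a quasi-compact open neighborhood of $\Sigma$. To find an affine neighborhood of $\Sigma$, we may replace $S$ by its semi-localization at the image of $\Sigma$. The given Pr\"ufer cover of $S$ is then a finite disjoint union of spectra of semi-local Pr\"ufer domains. By Lemma~\ref{aflem}, it suffices to find an integral surjection onto $U$ from a scheme with an ample sheaf. For this purpose we may assume that $S=\Spec(R)$ with $R$ semi-local.

By approximation and generic flatness, $S$ is a finite union of locally closed subschemes over which $U$ is flat. They have finitely many generic points $\gtp_1,\dots,\gtp_r$ altogether, because $S$ is a finite union of chains of primes. Every point of $U$ is then a specialization of a point lying over some $\gtp_i$.

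Let $G_i$ be the closure of the generic fiber of $G\otimes R/\gtp_i$. It is a flat $R/\gtp_i$-group, and it contains $H_i=H\otimes R/\gtp_i$ because $H_i$ is flat. The quotient $X_i=G_i/H_i$ is a closed subspace of $X$ that contains the fiber over $\gtp_i$. Hence the $X_i$ cover $U$.

Let $\tilX_i$ be the smooth cover of the base change of $X_i$ to $\ol{R/\gtp_i}$. The morphism $\tilX_i\to X_i$ is integral and surjective by Lemma~\ref{coverlem}. The preimage $U_i\subseteq\tilX_i$ of $U$ is quasi-compact, and so is the open subspace $\tilG_i^0\cdot U_i$. The latter is quasi-projective by Proposition~\ref{smoothprop}, hence so is $U_i$. Thus $\coprod_iU_i\to U$ is the required cover. \qed

\subsubsection{Proof of Theorem~\ref{linth}}
Let $L$ be linearized and ample on $X_K$. Ampleness can be checked over the local rings of $\ol R$, so we may assume that $R$ is an a.i.c.\ valuation ring, and reduce to finite rank. By Lemma~\ref{ballem} and Proposition~\ref{normprop}(ii), it suffices to show that $M=f^*L$ is ample.

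Let $D_0$ be the divisor on $\tilX_K$ given by Proposition~\ref{smoothprop}. Since $M_K$ is ample, some positive power of it has a section $\sigma$, non-zero on every component, with $\div(\sigma)\ge D_0$. We will make the contents of $\sigma$ vanish. Let $s_1,\dots,s_n$ be the points of $\Spec(R)$, this time ordered from the generic point to the closed one. Apply Lemma~\ref{familylem} to $\Lambda_i=\tilG(R_{s_i})$ and $\Lambda'_i=\tilG^0(R_{s_i})$. We obtain a family $A$ in $\tilG(K)$, and by the linearization $\tau=\prod_{a\in A}a^*\sigma$ is a section of a positive power of $M_K$.

Let $C$ be a component of $\tilX_{s_i}$. For $g\in\Lambda_i$ we have
$$c_{gC}(a^*\sigma)=c_C((ag)^*\sigma).$$
The group $\Lambda'_i$ preserves $C$, so $c_C(a^*\sigma)$ depends only on $a\Lambda'_i$. By the choice of $A$ it follows that $c_{gC}(\tau)=c_C(\tau)$. By Hensel's lemma $\Lambda_i$ is transitive on the components of $\tilX_{s_i}$. So $\tau$ has the same content $c_i$ along all of them.

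Multiply $\tau$ by an element of $K^\times$ so that $c_n=0$. Then $\tau$ is a generator at the generic points of the closed fiber, hence at their generalizations, and so all $c_i$ vanish. By Lemma~\ref{contlem}(ii), a positive power of $M$ is isomorphic to $\calO(\ol D)$, where $D=\div(\tau)\ge D_0$. This sheaf is ample. The last assertion is the case $L=\calO_X$. \qed

\subsubsection{Characters and abelian varieties}
For case (3) of Theorem~\ref{qpth} we will fiber $X$ over a model of an abelian variety. The next two lemmas deal with the fiber and with the base.

\begin{lem}\label{charlem}
Let $R$ be a.i.c., and let $H$ be a flat $R$-group of finite type. Any character $\chi$ of $H_K$ has a positive power that extends to a character of $H$.
\end{lem}
\begin{proof}
By flatness, an extension of $\chi^n$ to a unit on $H$ is unique and is a character. So, by quasi-compactness, we may assume that $R$ is a valuation ring. View $\chi$ as a unit on $\tilH_K$. Its content along the identity component of $\tilH_s$ is zero, because $\chi(1)=1$. Hence for $g\in\tilH(R_s)$ the value of $\chi(g)$ is the content of $\chi$ along the component containing $g(s)$. The contents therefore define a homomorphism from the finite group $\pi_0(\tilH_s)$ to the torsion-free group $K^\times/R_s^\times$. So they vanish, and $\chi$ extends to a character of $\tilH$.

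The kernel of $\tilH\to H$ is finite, so some power of $\chi$ is trivial on all its geometric points. This power is invariant. By Lemma~\ref{powerlem}, a further power descends to a unit on $H$ that agrees with the same power of $\chi$ on $H_K$.
\end{proof}

\begin{lem}\label{ablem}
Let $R$ be a.i.c., and let $Y$ be a flat $R$-group of finite type such that $Y_K$ is an abelian variety. Then $Y$ is quasi-projective.
\end{lem}
\begin{proof}
We have $\tilY_K=Y_K$. Let $D_0$ be the divisor given by Proposition~\ref{smoothprop} for $\tilY$. By Lemma~\ref{ballem}, there are an affine open covering $S_1,\dots,S_r$ of $\Spec(R)$ and balanced families $A_j$ in $\tilY(S_j)\subseteq Y(K)$. Write $t_a$ for the translation by $a$, and set
$$D=\sum_{a_1\in A_1}\cdots\sum_{a_r\in A_r}t_{a_1+\dots+a_r}^*D_0.$$
Since $Y_K$ is commutative, for every $j$ we can write $D=\sum_{a\in A_j}t_a^*D_j$ with $D_j\ge D_0$.

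Let $s\in S_j$. Over $R_s$, apply Proposition~\ref{normprop}(i) to $A_j$ and the canonical section of the ample sheaf $\calO(\ol D_j)$ on $\tilY$. We obtain a section of an ample sheaf on $Y\otimes R_s$ that cuts out a multiple $mD$ on the generic fiber. Its zero set is nowhere dense in every fiber. The fibers are algebraic groups, so they have no embedded points. Hence the zero locus is a relative Cartier divisor, and it equals the closure of $mD$.

Thus the closure of $mD$ in $Y$ is an ample Cartier divisor over a neighborhood of $s$, and the same holds for the multiples of $m$. By quasi-compactness, a single $m$ works over the whole of $\Spec(R)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{qpth}}
By Theorem~\ref{schemeth}, $X$ is a scheme. If it is quasi-projective over $\ol R$, then it is so over a finite locally free $R$-subalgebra of $\ol R$, and then over $R$ by taking the norm of an ample sheaf \cite[II, 6.6.1]{ega}. So we may assume that $R$ is a.i.c. Case (1) is now Proposition~\ref{smoothprop}. In case (2) the ring $R$ is still a valuation ring, and we use Lemma~\ref{ballem} and Proposition~\ref{normprop}(i).

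Assume that $G_K$ is connected. It has a normal affine subgroup $Q$ such that $G_K/Q$ is an abelian variety \cite[\S9.2, Theorem~1]{BLR}. The subgroup $P_K=Q\cdot H_K$ is normal in $G_K$. Its closure $P$ is a normal flat subgroup of $G$ containing $H$, and $Y=G/P$ is quasi-projective by Lemma~\ref{ablem}. It remains to find an invertible sheaf on $X$ that is ample relative to $X\to Y$.

Let $Z\subseteq H_K$ be the kernel of the largest affine quotient of $H_K$. Then $\calO(Z)=K$, and so $Z$ is central in the connected group $G_K$, see \cite[III, \S3.8]{DG}. The group $P_K/Z$ is a quotient of $Q\rtimes(H_K/Z)$, hence it is affine. By Chevalley's theorem, $H_K/Z$ is the stabilizer of a line in a representation of $P_K/Z$. So $P_K/H_K$ has an ample $P_K$-linearized sheaf, associated with a character $\chi$ of $H_K$. By Lemma~\ref{charlem}, after passing to a power we may assume that $\chi$ extends to $H$.

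Let $L$ be the invertible sheaf on $G/H$ associated with $\chi$. Its restriction to $P/H$ is ample by Theorem~\ref{linth}. The base change of $X\to Y$ along the fppf covering $G\to Y$ is the projection $G\times P/H\to G$, and $L$ pulls back to the pullback of $L|_{P/H}$. Hence $L$ is ample relative to $Y$. \qed

\subsection{Pathologies}

\subsubsection{A proper quotient that is not projective}\label{examsec}
Let $E_0\subset\bfP^2_{\bfF_2}$ be an elliptic curve, and let $R$ be the local ring of the plane at the generic point of $E_0$. This is a discrete valuation ring, with a uniformizer $\pi$ and residue field $k=\bfF_2(E_0)$. Set $E=E_0\otimes R$. The generic point of $E_0$ is a point $a\in E(k)$ of infinite order. On the other hand, $K$ is a rational function field, so $E(R)=E_0(\bfF_2)$ is finite. Points without liftable multiples are used in a similar way in \cite[\S6.7]{BLR}.

Consider the finite flat subgroup $\Delta=\Spec(R[z]/(z^2-\pi z))$ of $\bfG_a$. It consists of two copies of $\Spec(R)$ glued at the closed point. Let $X\to\Delta$ be obtained by gluing two copies of $E$ along their closed fibers via $t_a$. The point $a$ lifts over an \'etale neighborhood of the closed point, and there $X$ becomes $E\times\Delta$. So $X$ is an $E$-torsor over $\Delta$, and it is proper and flat over $R$.

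Let $G$ be the sheaf of automorphisms of $X$ that commute with $E$ and induce a translation on $\Delta$. \'Etale-locally on $R$ it is $\Res_{\Delta/R}(E\times\Delta)\rtimes\Delta$, so it is a flat $R$-group of finite type. Consider the orbit map $G\to X$ of the origin of the first copy of $E$. \'Etale-locally it is $(u,\delta)\mapsto(u(0),\delta)$, which is smooth and surjective. Thus $X=G/H$ for a smooth closed subgroup $H$.

Suppose that $X$ has an ample sheaf. Its restrictions $L_0$ and $L_1$ to the two copies of $E$ satisfy $L_0|_{E_k}\cong t_a^*(L_1|_{E_k})$, so they have the same degree $d>0$. We can write $L_i\cong\calO((d-1)[0]+[b_i])$ with $b_i\in E(R)$. Then $da$ is the reduction of $b_1-b_0$, which is a torsion point. This is a contradiction.

\begin{rem}
In this example $G$ is not smooth, $R$ is not henselian, and $G_K=E_K^2\rtimes\bfZ/2$ is not connected. Since $R$ is local and $\Spec(R)$ has no non-trivial blow ups, the hypotheses of Theorem~\ref{qpth} and of the second part of Corollary~\ref{blowcor} cannot simply be omitted. The example has $H\neq1$. We do not know whether a flat $R$-group of finite type is itself always quasi-projective.
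\end{rem}

\end{document}
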